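\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{Finite subset spaces of the two-sphere\\ and the relation $x^2=x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\exp_k X$ be the space of non-empty subsets of $X$ with at most $k$
elements. Tuffley found the rational homology and the top three integral
homology groups of $\exp_k S^2$ and of its based analogue. We give a short
proof of these results, which needs no information about configuration spaces
or braid groups. The Koszul complex of the relations $x^2=x$ resolves the
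chains of $\exp_k X$. For the two-sphere only its first two terms contribute
to the groups in question, and in dimension $2j$ the map between their
homology groups is multiplication by $j$ times a unit. The same resolution
gives the top two homology groups for every closed surface.
\end{abstract}

\section{Introduction}

For a topological space $X$ we write $\exp_k X$ for the set of non-empty
subsets of $X$ with at most $k$ elements. With the topology induced by the
surjection $(x_1,\ldots,x_k)\mapsto\{x_1,\ldots,x_k\}$ this is the $k$th
finite subset space of $X$.

Tuffley~\cite{tuffley} calculated the rational homology and the top integral
homology of $\exp_k S^2$. He constructs a cell structure, finds its boundary
maps, and determines the homology of a ``clipped cube complex'' of ordered
partitions. The last step amounts to calculating the rational cohomology of
the braid groups, and their integral cohomology through dimension two.
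Mostovoy~\cite{mostovoy} has recently treated spheres of all dimensions,
taking the cohomology of configuration spaces as known. He obtains the
rational result from this by duality, a spectral sequence, and the
contractibility of the space of all finite subsets. For the integral result
on $S^2$ he also uses Arnold's theorem~\cite{arnold} that $H^2$ of a braid
group vanishes, evaluates a connecting map by lifting to ordered
configurations, and builds a bounding pseudomanifold to split an extension.

The proof given here needs none of these steps. A finite subset is a monomial
in commuting variables that satisfy $x^2=x$, and we take the Koszul complex of
these relations. A single calculation with this complex gives the rational and
integral results, based and unbased, with their generators and relations. The
only geometric facts involved are that a monic polynomial of degree $j$
corresponds to its $j$ roots, and that permuting complex coordinates preserves
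orientation.

The method is closest to that of Randal-Williams~\cite{rw}, who builds on work
of Banerjee~\cite{banerjee} and on a filtration going back to
Arnold~\cite{arnold}. He presents the one-point compactified configuration
spaces of a manifold as a free commutative monoid with the squares killed, and
uses a rational Koszul resolution to recover Knudsen's formula~\cite{knudsen}.
The associated graded of our complex is an integral, simplicial form of that
construction. What we add is to keep the linear term of $x^2-x$, which records
how the strata of $\exp_k X$ are attached, and to work over $\Z$. For based
subsets of size at most three our complex has two terms, and is essentially
one used by Kallel and Sjerve~\cite{ks}.

\subsection{Finite subset spaces}

If $X$ has a basepoint $*$, the subsets containing $*$ form the based finite
subset space $\exp_k(X,*)\subseteq\exp_k X$. Adjoining the basepoint gives a
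map $\cup\{*\}\colon\exp_{k-1}X\to\exp_k(X,*)$.

Both constructions may be applied to a finite simplicial set in each
dimension, and they commute with geometric realisation (an observation
credited to Mostovoy in~\cite{tuffley}). Indeed, $\exp_k X$ is the colimit of
the powers $X^j$, $1\leq j\leq k$, along the maps that permute and repeat
coordinates; $\exp_k(X,*)$ is the image in it of $X^{k-1}\times\{*\}$; and
realisation preserves finite products, colimits and images. The same reasoning
applies to symmetric products and smash products. We use the basic theory of
simplicial sets, including normalised chains and the Eilenberg--Zilber
theorem, as in May~\cite{may}.

\subsection{Summary of main results}

Homology has integer coefficients unless we say otherwise. Our main purpose is
to prove the following, which are Theorems~1 and~2 of~\cite{tuffley}. Square
brackets denote generators of top homology groups, with signs chosen so that
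$\cup\{*\}$ takes $[\exp_{k-1}S^2]$ to $[\exp_k(S^2,*)]$.

\begin{theorem}[Tuffley]
\label{rational.th}
For $k\geq2$,
\[
H_*(\exp_k(S^2,*);\Q)\cong H_*(S^{2k-2};\Q),\qquad
H_*(\exp_kS^2;\Q)\cong H_*(S^{2k}\vee S^{2k-2};\Q).
\]
\end{theorem}

\begin{theorem}[Tuffley]
\label{integral.th}
Let $k\geq2$. In dimensions $2k-2$, $2k-3$ and $2k-4$ the homology groups of
$\exp_k(S^2,*)$ are $\Z$, $0$ and $\Z/(k-2)\Z$, the last generated by
$[\exp_{k-1}(S^2,*)]$.

In dimensions $2k$, $2k-1$ and $2k-2$ the homology groups of $\exp_kS^2$ are
$\Z$, $0$ and $\Z\oplus\Z/(k-1)\Z$. The last has generators $[\exp_{k-1}S^2]$
and $[\exp_k(S^2,*)]$, and the single relation
\[
(k-1)\bigl([\exp_{k-1}S^2]-2[\exp_k(S^2,*)]\bigr)=0.
\]
\end{theorem}

We construct the resolution in section~\ref{resolution.sec} and prove both
theorems in section~\ref{sphere.sec}. Section~\ref{genus.sec} is a supplement,
in which the resolution and classical facts about symmetric products give
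Theorems~3 and~4 of~\cite{tuffley}:

\begin{theorem}[Tuffley]
\label{genus.th}
Let $\Sigma$ be a closed connected surface of genus $g$, and let $k\geq2$. The
groups $H_{2k}(\exp_k\Sigma)$ and $H_{2k-1}(\exp_k\Sigma)$ are $\Z$ and
$\Z^{2g}$ if $\Sigma$ is orientable, and $0$ and $\Z/2\Z$ if it is not. A map
$f$ of closed connected oriented surfaces satisfies $\deg\exp_kf=(\deg f)^k$.
\end{theorem}

\noindent
We do not revisit the separate Mayer--Vietoris calculation of
$H^*(\exp_3\Sigma)$ in~\cite{tuffley}.

\section{The Koszul resolution}
\label{resolution.sec}

In this section $T$ is a finite set with basepoint $*$, and $k\geq1$. We
resolve the free abelian groups on $\exp_k(T,*)$ and on
$\exp_kT\cup\{\emptyset\}$, naturally in $T$. We call these the based and
unbased cases, and in each we denote the group by $M$.

\subsection{Conventions and definitions}

The free abelian group on all subsets of $T$ is a commutative ring $A$, with
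union as product and $\emptyset$ as $1$. Let
\[
e=\{*\},\qquad R=\Z\oplus\Z e,\qquad \eps=2e-1,\qquad v_x=\{x\}-e
\quad(x\in T).
\]
Since singletons are idempotent we have $\eps^2=1$ and
\begin{equation}
\label{relation.eq}
v_x^2+\eps v_x=0 .
\end{equation}
The $v_x$ with $x\neq *$ are a basis for a subgroup $V\cong\Z[T]/\Z[*]$ of $A$.

To treat the two cases together we define subgroups $R_i\subseteq R$ by
\[
\begin{array}{l|ccc}
               & i<0 & i=0 & i\geq1\\ \hline
\text{based}   & 0   & 0   & \Z e\\
\text{unbased} & 0   & \Z  & R
\end{array}
\]
In each case $R\cdot R_i\subseteq R_{i+1}$, and $M=\bigoplus_S R_{k-|S|}\,S$,
where $S$ runs over the subsets of $T\setminus\{*\}$. Put
$v_S=\prod_{x\in S}v_x$. This is $S$ plus an $R$--linear combination of proper
subsets of $S$, so by induction on $|S|$ we also have
\begin{equation}
\label{basis.eq}
M=\bigoplus_S R_{k-|S|}\,v_S .
\end{equation}

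\subsection{Existence of the resolution}

Consider the algebra $R\otimes\Sym V\otimes\Lambda V$. We keep the name $v_x$
for the polynomial generators, and write $y_x$ for the corresponding exterior
generators, with $v_*=y_*=0$. The Koszul differential
of~\eqref{relation.eq} is the $(R\otimes\Sym V)$--linear graded derivation
given by
\[
dy_x=v_x^2+\eps v_x .
\]
It commutes with the action $v_x\mapsto v_{f(x)}$, $y_x\mapsto y_{f(x)}$ of a
pointed map $f$.

Give $\Sym^aV\otimes\Lambda^bV$ weight $a+2b$. The quadratic part of $d$
preserves weight, while the linear part lowers it by one and multiplies the
coefficient by $\eps$. Hence the groups
\[
K_b=\bigoplus_{a\geq0}R_{k-a-2b}\otimes\Sym^aV\otimes\Lambda^bV
\]
form a subcomplex $K$, with $K_b=0$ for $2b>k$. Evaluation of polynomials in
$A$ sends $K_0$ into $M$, and it kills $dK_1$ by~\eqref{relation.eq}.

\begin{lemma}
\label{exact.lem}
The sequence $\cdots\to K_2\to K_1\to K_0\to M\to0$ is exact.
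\end{lemma}

\begin{proof}
Let $L\subseteq K_0$ be the part involving only square-free monomials. It maps
isomorphically to $M$ by~\eqref{basis.eq}, so we must show that $K/L$ is
acyclic. The filtration by weight is finite, so we may pass to the associated
graded complex, in which $dy_x=v_x^2$.

This differential preserves the weight in each variable separately, that is,
the exponent of $v_x$ plus twice the exponent of $y_x$. The complex therefore
splits according to these weights $m_x$. Each summand is the tensor product of
a coefficient group with one complex for each $x\neq*$, namely $\Z v_x^{m_x}$
if $m_x\leq1$, and
\[
\Z v_x^{m_x-2}y_x\xrightarrow{\ \cong\ }\Z v_x^{m_x}
\]
if $m_x\geq2$. The summands with every $m_x\leq1$ make up $L$. Each of the
others has a contractible factor, and so is contractible.
\end{proof}

\section{The two-sphere}
\label{sphere.sec}

\subsection{The chain complexes}
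\label{chains.sec}

Let $X$ be the simplicial set $\Delta^2/\partial\Delta^2$, with realisation
$S^2=\C\cup\{\infty\}$. A functor $F$ from finite pointed sets to abelian
groups gives a simplicial abelian group $F(X)$, and we write $H_*(F)$ for the
homology of its chain complex. Thus $H_*(M)$ is the homology of
$\exp_k(S^2,*)$ in the based case. In the unbased case it is the homology of
$\exp_kS^2$ together with an isolated point $\emptyset$. The homology of a
tensor product of functors with free values is given by the Eilenberg--Zilber
and K\"unneth theorems.

The next lemma is classical (see Dold and Puppe~\cite{dp} for the general
theory), and we include the proof.

\begin{lemma}
\label{powers.lem}
\begin{enumerate}
\item[\rm(a)] $H_*(\Sym^aV)$ is a copy of $\Z$ in dimension $2a$. It has a
generator $\gamma_a$ such that, for $a\geq1$, multiplication
$\Sym^{a-1}V\otimes V\to\Sym^aV$ takes $\gamma_{a-1}\otimes\gamma_1$ to
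$a\gamma_a$.
\item[\rm(b)] For $b\geq2$ the group $H_i(\Lambda^bV)$ is finite, and is zero
if $i\geq2b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) $\Sym^aV(X)$ is the reduced chain complex of $X^{\wedge a}/S_a$, whose
realisation is the one-point compactification of $\C^a/S_a$. This is a
$2a$--sphere, since $\C^a/S_a$ is the affine space of monic polynomials of
degree $a$. Let $\gamma_a$ be its complex orientation class. Multiplication is
induced by the holomorphic map $(p(t),z)\mapsto(t-z)p(t)$, which has degree
$a$ because a generic polynomial has $a$ roots.

(b) $V^{\otimes b}(X)$ is the reduced chain complex of $X^{\wedge b}$, whose
realisation is the sphere $\C^b\cup\{\infty\}$. The group $S_b$ preserves its
orientation, so the antisymmetrising projection is zero on
$H_*(V^{\otimes b}\otimes\Q)$. The image of this projection on
$V^{\otimes b}\otimes\Q$ is $\Lambda^bV\otimes\Q$, so the finitely generated
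groups $H_i(\Lambda^bV)$ are finite. The normalised complex of $\Lambda^bV(X)$
is free, and it vanishes above dimension $2b$ because it is a quotient of that
of $V^{\otimes b}(X)$. For $i\geq2b$ the group $H_i(\Lambda^bV)$ is therefore
free as well as finite, and so is zero.
\end{proof}

\subsection{The homology calculation}

Let $D$ be the mapping cone of $d\colon K_1(X)\to K_0(X)$. Put $n=k-1$ in the
based case and $n=k$ in the unbased case, so that every non-zero summand of
$K$ has weight at most $n$.

\begin{lemma}
\label{cone.lem}
The map $H_i(D)\to H_i(M)$ is an isomorphism over $\Q$ for all $i$, and over
$\Z$ for $i\geq2n-2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{exact.lem} the total complex $\Tot K(X)$ has homology $H_*(M)$.
It contains $D$, and the quotient has a finite filtration whose pieces are the
complexes $K_b(X)$, $b\geq2$, shifted up by $b$. In dimension $i$ such a piece
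has homology
\[
\bigoplus_a R_{k-a-2b}\otimes H_{i-b-2a}(\Lambda^bV),
\]
by Lemma~\ref{powers.lem}(a). By Lemma~\ref{powers.lem}(b) each term is
finite, and is zero once $i\geq2a+3b$. Since $2a+3b\leq2n-b\leq2n-2$, the
homology of the quotient is finite, and is zero in dimensions $i\geq2n-2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{rational.th} and~\ref{integral.th}]
By Lemma~\ref{powers.lem}(a) the homology of $K_0$ and $K_1$ consists of the
groups
\[
H_{2j}(K_0)=R_{k-j}\,\gamma_j\quad(j\geq0),\qquad
H_{2j}(K_1)=R_{k-j-1}\,\gamma_{j-1}\otimes\gamma_1\quad(j\geq1).
\]
The quadratic part of $d$ maps $\Sym^{j-1}V\otimes V$ to $\Sym^{j+1}V$, which
has no homology in dimension $2j$. The linear part is $\eps$ times the
multiplication map, so
\[
d_*(r\,\gamma_{j-1}\otimes\gamma_1)=j\eps r\,\gamma_j .
\]
As $\eps$ is a unit, $d_*$ is injective. Hence for every $k\geq1$ the odd
homology of $D$ vanishes, and
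\begin{equation}
\label{answer.eq}
H_{2j}(D)=\bigl(R_{k-j}\big/j\eps R_{k-j-1}\bigr)\,\gamma_j .
\end{equation}
These groups are zero for $j>k$. Since $\{e,\eps\}$ is a basis for $R$, for
$k\geq2$ the others are
\[
\begin{array}{l|cccc}
               & j=0  & 1\leq j\leq k-2 & j=k-1              & j=k\\ \hline
\text{based}   & \Z   & \Z/j\Z          & \Z                 & 0\\
\text{unbased} & \Z^2 & (\Z/j\Z)^2      & \Z\oplus\Z/(k-1)\Z & \Z
\end{array}
\]
In the unbased case one copy of $\Z$ in dimension zero belongs to the point
$\emptyset$. Lemma~\ref{cone.lem} now gives Theorem~\ref{rational.th} and the
groups in Theorem~\ref{integral.th}.

It remains to name the generators. Inclusions of finite subset spaces are
covered by inclusions of the groups $K_0$, and $\cup\{*\}$ is covered by
multiplication by $e$. The top dimensional case of~\eqref{answer.eq} shows
that we may take $[\exp_jS^2]=\gamma_j$ and $[\exp_j(S^2,*)]=e\gamma_{j-1}$
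for each $j\geq1$. Then~\eqref{answer.eq} says that $H_{2k-4}(\exp_k(S^2,*))$
is generated by $e\gamma_{k-2}$, and that $H_{2k-2}(\exp_kS^2)$ is generated by
$\gamma_{k-1}$ and $e\gamma_{k-1}$, with the single relation
$(k-1)(\gamma_{k-1}-2e\gamma_{k-1})=0$.
\end{proof}

\section{Higher genus surfaces}
\label{genus.sec}

We now let $X$ be the simplicial set of an ordered triangulation of $\Sigma$,
keep the rest of our notation, and take the unbased case. We use the classical
facts that $\Sym^k\Sigma=\Sigma^k/S_k$ is a closed $2k$--manifold, orientable
exactly when $\Sigma$ is, and that its fundamental group is $H_1(\Sigma)$ for
$k\geq2$. The idea of comparing the top homology of $\exp_k\Sigma$ with that
of $\Sym^k\Sigma$ is found in Kallel and Sjerve~\cite{ks}.

\begin{proof}[Proof of Theorem~\ref{genus.th}]
Since $\Sym^aV\otimes\Lambda^bV$ is a quotient of $V^{\otimes(a+b)}$, its
homology vanishes above dimension $2(a+b)$ and is free in that dimension. In
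particular $H_i(K_b)=0$ for $i>2k-2b$, and the filtration in the proof of
Lemma~\ref{cone.lem} gives $H_i(D)\cong H_i(M)$ for $i\geq2k-1$.

The top homology group of $K_1$ is
\[
H_{2k-2}(K_1)=H_{2k-4}(\Sym^{k-2}V)\otimes H_2(\Sigma),
\]
and we claim that $d_*$ is injective on it. The group is zero if $\Sigma$ is
non-orientable. If $\Sigma$ is orientable then symmetrising shows that
$H_{2a}(\Sym^aV)\otimes\Q$ has basis $[\Sigma]^a$. So the group is infinite
cyclic, and the component of $d_*([\Sigma]^{k-2}\otimes[\Sigma])$ in
$R\otimes H_{2k-2}(\Sym^{k-1}V)$ is $\eps[\Sigma]^{k-1}$, which has infinite
order. This proves the claim.

For $i\geq2k-1$ it follows that
$H_i(M)\cong H_i(K_0)=H_i(\Sym^kV)$. The free abelian group on $T^k/S_k$ is
$\Sym^k(\Z e\oplus V)\cong\bigoplus_{a\leq k}\Sym^aV$, and only the summand
$a=k$ has homology in these dimensions. Hence the quotient map
$\Sym^k\Sigma\to\exp_k\Sigma$ is an isomorphism on $H_{2k}$ and $H_{2k-1}$.
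Poincar\'e duality now gives
\[
H_{2k-r}(\exp_k\Sigma)\cong H^r(\pi;\Z_w)\qquad(r=0,1),
\]
where $\pi=H_1(\Sigma)$ acts on $\Z$ through the orientation character $w$ of
$\Sym^k\Sigma$.

If $\Sigma$ is orientable these groups are $\Z$ and $\Z^{2g}$. Otherwise
choose $t\in\pi$ with $w(t)=-1$. Then $H^0=0$, and for a $1$--cocycle $c$ the
equation $c(st)=c(ts)$ reads $2c(s)=(1-w(s))c(t)$. The cocycles are thus the
multiples of $(1-w)/2$, and the coboundaries are the multiples of $1-w$, so
$H^1=\Z/2\Z$.

Finally, for oriented $\Sigma$ the quotient map $\Sigma^k\to\exp_k\Sigma$ has
degree $k!$, since $\Sigma^k\to\Sym^k\Sigma$ does. These quotient maps
intertwine $f\times\cdots\times f$ and $\exp_kf$, so
$\deg\exp_kf=(\deg f)^k$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{arnold}
V.~I. Arnold, \emph{On some topological invariants of algebraic functions},
Trans. Moscow Math. Soc. 21 (1970), 30--52.

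\bibitem{banerjee}
O.~Banerjee, \emph{Filtration of cohomology via symmetric semisimplicial
spaces}, arXiv:1909.00458.

\bibitem{dp}
A.~Dold and D.~Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen},
Ann. Inst. Fourier 11 (1961), 201--312.

\bibitem{ks}
S.~Kallel and D.~Sjerve, \emph{Remarks on finite subset spaces},
Homology Homotopy Appl. 11 (2009), 229--250.

\bibitem{knudsen}
B.~Knudsen, \emph{Betti numbers and stability for configuration spaces via
factorization homology}, Algebr. Geom. Topol. 17 (2017), 3137--3187.

\bibitem{may}
J.~P. May, \emph{Simplicial objects in algebraic topology}, Van Nostrand, 1967.

\bibitem{mostovoy}
J.~Mostovoy, \emph{Finite subset spaces of spheres}, arXiv:2603.01439 (2026).

\bibitem{rw}
O.~Randal-Williams, \emph{Configuration spaces as commutative monoids}, with an
appendix with Q.~P. Ho, arXiv:2306.02345.

\bibitem{tuffley}
C.~Tuffley, \emph{Finite subset spaces of closed surfaces},
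arXiv:math/0311371 (2003).

\end{thebibliography}

\end{document}
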